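\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\newtheorem{Def}{\bf Definition}[subsection]
\newtheorem{Lem}[Def]{\bf Lemma}
\newtheorem{Pro}[Def]{\bf Proposition}
\newtheorem{ThmA}{\bf Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\title{\bf Absence of Cartan subalgebras without weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Isono: a $\rm II_1$ factor with condition $\rm (AO)^+$ and the $\rm W^*CBAP$ is strongly solid, and a non-injective type III factor with condition $\rm (AOC)^+$ and the $\rm W^*CBAP$ has no Cartan subalgebras compatible with the given state (in fact, none at all). Ozawa's weak compactness theorem, on which earlier proofs rest, is replaced by an inequality for a single finite rank complete contraction. We also recover semisolidity of continuous cores.
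\end{abstract}

\section{\bf Introduction}

A Cartan subalgebra presents a von Neumann algebra as the algebra of a twisted measured equivalence relation. To rule out such a presentation, one has to control normalizers. For an inclusion $A\subset M$, write $\cN_M(A):=\{u\in\cU(M)\mid uAu^*=A\}$. A maximal abelian subalgebra $A$ is \textit{Cartan} if it is the range of a faithful normal conditional expectation and $\cN_M(A)''=M$. A finite von Neumann algebra $M$ is \textit{strongly solid} if $\cN_M(A)''$ is injective whenever $A\subset M$ is diffuse and injective.

Voiculescu \cite{Vo96} proved that free group factors have no Cartan subalgebras, and Ozawa and Popa \cite{OP10} proved that they are strongly solid. Strong solidity was extended to weakly amenable bi-exact groups by Chifan, Sinclair and Udrea \cite{CS13,CSU13}, and Popa and Vaes \cite{PV14} found another proof. Building on the latter, Isono \cite{Is12} treated general von Neumann algebras under two variants of Ozawa's condition (AO) \cite{Oz04}, which we recall in Subsection \ref{conditions}. We reprove his main theorems in their general form \cite[Theorems 4.2.1 and 4.3.1]{Is12}.

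\begin{ThmA}\label{A}
Suppose that a semifinite von Neumann algebra $M$ with separable predual satisfies condition $\rm (AO)^+$ and has the $W^*CBAP$. Then $pMp$ is strongly solid for every finite projection $p\in M$. In particular, if $M$ is a $\rm II_1$ factor, it is strongly solid.
\end{ThmA}

\begin{ThmA}\label{B}
Suppose that $M$ has separable predual and the $W^*CBAP$, and that $(M,\phi)$ satisfies condition $\rm (AOC)^+$ for a faithful normal state $\phi$. Let $N\subset M$ be a diffuse non-injective von Neumann subalgebra which is the range of a faithful normal conditional expectation. Then $N$ has no Cartan subalgebras. In particular, this applies to $N=M$ if $M$ is a non-injective type $\rm III$ factor.
\end{ThmA}

In \cite{Is12}, the expectations onto $N$ and onto the Cartan subalgebra are required to preserve $\phi$. Isono removed this restriction for quantum group algebras in \cite{Is13}, and it plays no role in our proof.

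The third theorem of \cite{Is12} does not involve the $\rm W^*CBAP$, and we include it because it follows quickly from one of our lemmas. A finite von Neumann algebra is \textit{semisolid} if each of its type $\rm II_1$ subalgebras has injective relative commutant.

\begin{ThmA}\label{C}
Suppose that $M$ has separable predual and that $(M,\phi)$ satisfies condition $\rm (AOC)^+$. Then every corner of finite trace of the continuous core $M\rtimes_{\sigma^\phi}\R$ is semisolid.
\end{ThmA}

Later approaches to strong solidity include that of Boutonnet and Carderi \cite{BC15} through central states, and that of Ding and Peterson \cite{DP23} through biexact von Neumann algebras; see also \cite{BHV18,Is26} for type III factors with Cowling--Haagerup constant one. To our knowledge, all earlier proofs of Theorems \ref{A} and \ref{B} depend on \textit{weak compactness} of the action of $\cN_M(A)$ on $A$, and this is their hardest ingredient. It was proved in \cite{OP10} for constant one, and by Ozawa \cite[Theorem B]{Oz12} in general. Ozawa introduces an auxiliary norm adapted to $A$ and chooses an approximate identity which is optimal for that norm. He extracts asymptotic invariance from optimality by the parallelogram identity, carries it through a polar decomposition, and finally corrects the resulting state so that it restricts to the trace.

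We bypass this construction by not asking for asymptotic invariance. To \textit{any} normal finite rank complete contraction $\Phi$ on $(M,\tau)$ we attach a positive vector $\xi\in L^2(A\vt\bar A)$, with marginal at most $2\tau$, such that
\[
|\tau(u\Phi(u)^*)|^2\leq 2\,\langle (u\otimes\bar u)\xi(u\otimes\bar u)^*,\xi\rangle\qquad(u\in\cN_M(A)).
\]
This follows from the Cauchy--Schwarz and Powers--St{\o}rmer inequalities (Lemma \ref{key}, where the vector is also cut down to the diagonal). The $\rm W^*CBAP$ bounds the left side from below, uniformly in $u$. Such a bound suffices, since in a Hilbert space it already produces a non-zero fixed vector. The cb norms affect only the size of the bound, so nothing has to be optimized.

The inequality is the new part of the paper, and the rest has the following origins. The functional $x\otimes\bar y\mapsto\tau(x\Phi(y)^*)$ and the passage to square roots come from \cite{OP10}, and factorizations of $\Phi$ are also used in \cite{Oz12}. Our splitting into a column and a row is similar to arguments of Pisier \cite{Pi95}, and to Ozawa's characterization of singular subgroups in \cite{BC15}. Lemma \ref{criterion} is the argument of \cite{PV14,Is12}, modified to accept a lower bound in place of invariance, with local reflexivity used as in \cite{Oz04}. The passage to the continuous core follows \cite{HR11,Is12}. No result on weak compactness, intertwining or solidity is assumed.

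\section{\bf Preliminaries}

The symbols $\odot$, $\otimes$ and $\vt$ denote the algebraic, minimal and von Neumann tensor products. For $x\in\B(H)$, the operator $\bar x$ acts on the conjugate space $\bar H$ by $\bar x\bar\xi=\overline{x\xi}$, and $\bar A:=\{\bar a\mid a\in A\}$. A \textit{tracial} von Neumann algebra is one with a fixed faithful normal tracial state $\tau$. Von Neumann subalgebras contain the unit of the ambient algebra.

\subsection{\bf Continuous cores}\label{core}

Our reference for modular theory is \cite{Ta03}. Let $\phi$ be a faithful normal state on $M$. The core $\cM:=M\rtimes_{\sigma^\phi}\R$ has a canonical trace $\Tr$ and acts standardly on $H:=L^2(M,\phi)\otimes L^2(\R)$. We identify $H$ with $L^2(\cM,\Tr)$ by uniqueness of the standard form, denote the modular conjugation by $J$, and regard $M$ as a subalgebra of $\cM$. Then $JMJ=M'\otimes1$, where $M'$ is the commutant on $L^2(M,\phi)$.

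The trace preserving expectation $E\colon\cM\to L\R$ satisfies $E(x)=\phi(x)1$ for $x\in M$. Its Jones projection $e_{L\R}$ is the projection onto $\hat1\otimes L^2(\R)$ (see \cite[Appendix A]{HI17} for independence of the weight). Since $M'\hat1$ is dense in $L^2(M,\phi)$, approximation by rank one operators gives
\begin{equation}\label{ideal}
\K(L^2(M,\phi))\otimes\B(L^2(\R))\subset\overline{\rm span}^{\,\|\cdot\|}\{Te_{L\R}JyJ\mid T\in\B(H),\ y\in M\}.
\end{equation}
The following standard facts are needed only for Theorem \ref{B}.
\begin{itemize}
\item[(C1)] For any faithful normal state $\psi$, there is a trace preserving isomorphism of $M\rtimes_{\sigma^\psi}\R$ onto $\cM$ which is the identity on $M$.
\item[(C2)] $M$ is injective if and only if $\cM$ is. If $M$ has the $\rm W^*CBAP$, so does $\cM$ \cite[4.10]{An95}.
\item[(C3)] If $B\subset M$ is a Cartan subalgebra whose expectation preserves $\phi$, then $B$ commutes with $L\R$, and $B\vt pL\R$ is a Cartan subalgebra of $p\cM p$ for every projection $p\in L\R$ of finite trace (\cite[Propositions 2.6 and 2.7]{HR11}, \cite[Lemma 3.5]{Po06}).
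\end{itemize}

\subsection{\bf Injectivity and approximation properties}\label{facts}

A von Neumann algebra has the $\rm W^*CBAP$ if its identity map is the point $\sigma$-weak limit of a net of normal finite rank maps with uniformly bounded cb norms. After rescaling, this says that for some $\delta>0$, the map $\delta\cdot\id$ is such a limit of normal finite rank \textit{complete contractions}. The property passes to corners by compression. We use four classical results.
\begin{itemize}
\item[(F1)] (Connes \cite{Co76}.) If $(A,\tau)$ is tracial and injective, then $a\otimes\bar b\mapsto\tau(ab^*)$ is a state on $A\otimes\bar A$. A von Neumann algebra $P\subset\B(H)$ is injective if some $P$-central state on $\B(H)$ is faithful and normal on $P$.
\item[(F2)] (Haagerup, Paulsen, Wittstock; \cite[Theorem B.7]{BO08}.) A complete contraction from a $C^*$-algebra into $\B(H)$ has the form $V^*\pi(\cdot)W$, where $\pi$ is a $*$-representation and $V,W$ are contractions.
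\item[(F3)] (Powers--St{\o}rmer; \cite[Theorem IX.1.2]{Ta03}.) A normal positive functional $\omega$ on $R$ is the vector functional of a unique $\xi_\omega\in L^2(R)_+$, and $\|\xi_\omega-\xi_{\omega'}\|^2\leq\|\omega-\omega'\|$.
\item[(F4)] Let $\cM_0\subset\cM$ be a $\sigma$-weakly dense locally reflexive $C^*$-subalgebra and $X\subset\cM$ a finite dimensional subspace. Then there are complete contractions $\beta_j\colon X\to\cM_0$ with $\beta_j(x)\to x$ $\sigma$-weakly for all $x\in X$. This is the definition of local reflexivity, applied to the direct summand $\cM$ of $\cM_0^{**}$.
\end{itemize}

\section{\bf Conditions of type (AO)}

\subsection{\bf Conditions $\bf (AO)^+$ and $\bf (AOC)^+$}\label{conditions}

Let $\cM\subset\B(H)$ be a von Neumann algebra in standard form and let $\cK\subset\B(H)$. Consider the following property of a $\sigma$-weakly dense, possibly non-unital $C^*$-subalgebra $\cM_0\subset\cM$.
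\begin{itemize}
\item[$(*)$] $\cM_0$ is locally reflexive, and there is a completely positive contraction $\theta\colon\cM_0\otimes J\cM_0J\to\B(H)$ such that $\theta(a\otimes b)-ab\in\cK$ for all $a\in\cM_0$ and $b\in J\cM_0J$.
\end{itemize}

\begin{Def}[\cite{Is12}]\upshape
Condition $\rm (AO)^+$ for $\cM$ means that $(*)$ holds with $\cK=\K(H)$ and with $\cM_0$ and $\theta$ unital.

Condition $\rm (AOC)^+$ for $(M,\phi)$ means that $(*)$ holds for the core $\cM$, with $\cK=\K(L^2(M,\phi))\otimes\B(L^2(\R))$ and $\cM_0=M_0\rtimes_r\R$. Here $M_0\subset M$ is some $\sigma$-weakly dense unital $C^*$-subalgebra on which $\sigma^\phi$ restricts to a norm continuous action.
\end{Def}

\subsection{\bf A criterion for injectivity}\label{setting}

In this subsection, $\cM$ has a faithful normal semifinite trace $\Tr$, acts on $H=L^2(\cM,\Tr)$, and satisfies $(*)$ for some $\cM_0$ and $\cK$. Given a non-zero projection $p\in\cM$ of finite trace, we always rescale so that $\Tr(p)=1$; this does not change the standard form. For $u\in\cU(p\cM p)$, put $\tilde u:=u+1-p$ and $U_u:=\tilde uJ\tilde uJ$.

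\begin{Lem}\label{criterion}
Let $G\subset\cU(p\cM p)$ be a subgroup and $P\subset p\cM p$ the von Neumann algebra it generates. Assume that there are $c>0$ and a net $(\xi_i)_i$ in $H\otimes\bar H$ such that
\begin{itemize}
\item[\rm (a)] $\|(x\otimes1)\xi_i\|^2\leq2\|xp\|_2^2$ and $\|(JxJ\otimes1)\xi_i\|^2\leq2\|xp\|_2^2$ for all $x\in\cM$ and all $i$;
\item[\rm (b)] $\|(K\otimes1)\xi_i\|\to0$ for all $K\in\cK$;
\item[\rm (c)] $\liminf_i\mathrm{Re}\langle(U_u\otimes\bar U_u)\xi_i,\xi_i\rangle\geq c$ for all $u\in G$.
\end{itemize}
Then $P$ has a non-zero injective direct summand.
\end{Lem}
\begin{proof}
Note that $\|\xi_i\|^2\leq2$. Taking limits along a cofinal ultrafilter, define a positive functional on $\cM\odot\cM'\odot\B(\bar H)$ by
\[
f(x\otimes y\otimes T):=\mathrm{Lim}_i\langle(xy\otimes T)\xi_i,\xi_i\rangle.
\]
We claim that $|f(S)|\leq2\|S\|_{\min}$. For $S\in\cM_0\odot J\cM_0J\odot\B(\bar H)$ this is clear, since (b) gives $f(S)=\mathrm{Lim}_i\langle(\theta\otimes\id)(S)\xi_i,\xi_i\rangle$. A general $S$ lies in $X\odot JXJ\odot\B(\bar H)$ for a finite dimensional $X\subset\cM$. Take $\beta_j$ as in (F4) and put $\beta_j':=J\beta_j(J\cdot J)J$. By (a), $f$ is normal in each of its first two variables. Hence $f(S)=\lim_j\lim_kf((\beta_j\otimes\beta_k'\otimes\id)(S))$, and the claim follows.

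Extend $f$ to a positive functional on $\B(H\otimes H\otimes\bar H)$, with GNS representation $\rho$ and cyclic vector $\eta$. The unitaries $g_u:=\rho(\tilde u\otimes J\tilde uJ\otimes\bar U_u)$ form a representation of $G$. Let $\zeta$ be the vector of least norm in the closed convex hull of $\{g_u\eta\mid u\in G\}$. It is fixed by $G$, and it is non-zero because $\mathrm{Re}\langle\zeta,\eta\rangle\geq c$ by (c). For $x\in\cM$, condition (a) gives $\|\rho(x\otimes1\otimes1)g_u\eta\|^2\leq2\|xu\|_2^2=2\|xp\|_2^2$, and therefore
\[
\|\rho(x\otimes1\otimes1)\zeta\|^2\leq2\|xp\|_2^2.
\]
So $\varphi(T):=\langle\rho(T\otimes1\otimes1)\zeta,\zeta\rangle$ defines a positive functional on $p\B(H)p$ with $\varphi(p)=\|\zeta\|^2>0$, and $|\varphi(xT)|,|\varphi(Tx)|\leq2\|x\|_2\|T\|$ for $x\in P$. It is $G$-central since $\zeta$ is fixed. As the span of $G$ is $\|\cdot\|_2$-dense in $P$, it is $P$-central. If $r$ is the support of the normal trace $\varphi|_P$, then $Pr$ is injective by (F1).
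\end{proof}

\section{\bf Absence of Cartan subalgebras}

\subsection{\bf An inequality for finite rank maps}

The following lemma takes the place of weak compactness. With the trivial partition $\{1\}$, it is the inequality displayed in the introduction.

\begin{Lem}\label{key}
Let $(Q,\tau)$ be a tracial von Neumann algebra, $A\subset Q$ an injective subalgebra, and $\Phi\colon Q\to Q$ a normal finite rank complete contraction. Let $e_1,\dots,e_n\in A$ be projections with sum $1$, and put $d:=\sum_ke_k\otimes\bar e_k$. Then there is $\xi\in L^2(A\vt\bar A)_+$ such that $d\xi=\xi$, $\langle(a\otimes1)\xi,\xi\rangle\leq2\tau(a)$ for $a\in A_+$, and
\[
\Big|\sum_{k,l}\tau\big(e_kue_l\,\Phi(e_kue_l)^*\big)\Big|^2\leq2\,\langle(u\otimes\bar u)\xi(u\otimes\bar u)^*,\xi\rangle\qquad(u\in\cN_Q(A)).
\]
\end{Lem}
\begin{proof}
Since $\Phi$ is normal and of finite rank, $\mu(x\otimes\bar y):=\tau(x\Phi(y)^*)$ defines a normal functional on $Q\vt\bar Q$. For $u\in\cN_Q(A)$, write $w:=u\otimes\bar u$. The sum to be estimated is $\mu(dwd)$.

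\smallskip
\textit{A column and a row estimate.} Put $L:=\overline{L^2(Q)}$. By (F2), $\overline{\Phi(y)}=V^*\pi(\bar y)W$ for a representation $\pi$ of $\bar Q$ and contractions $V,W$. Define maps $A\otimes\bar Q\to A\otimes\B(L)$ by
\[
\tilde\Phi:=\id\otimes V^*\pi(\cdot)W,\qquad\Psi:=\id\otimes\big(V^*\pi(\cdot)V+W^*\pi(\cdot)W\big).
\]
Then $\tilde\Phi(X)^*\tilde\Phi(X)\leq\Psi(X^*X)$ and $\tilde\Phi(X)\tilde\Phi(X)^*\leq\Psi(XX^*)$. By (F1), $a\otimes\bar y\mapsto\tau(aE_A(y)^*)=\tau(ay^*)$ is a state on $A\otimes\bar Q$. Extend it to a state $\Omega$ on $A\otimes\B(L)$, and let $\omega_0$ be the restriction of $\Omega\circ\Psi$ to $C:=A\otimes\bar A$. Note that $\omega_0$ does not depend on $u$, and that $\omega_0(a\otimes1)\leq2\tau(a)$ for $a\in A_+$.

With $v:=1\otimes\bar u$, we have
\[
\mu(wz)=\Omega(v^*\tilde\Phi(vz)),\qquad\mu(zw)=\Omega(\tilde\Phi(zv)v^*)\qquad(z\in C).
\]
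Indeed, for $z=a\otimes\bar b$, both sides of the first identity equal $\tau(ua\Phi(ub)^*)$, and both sides of the second equal $\tau(au\Phi(bu)^*)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{rowcol}
|\mu(wz)|^2\leq\omega_0(z^*z),\qquad|\mu(zw)|^2\leq\omega_0(zz^*).
\end{equation}
These inequalities extend to $C^{**}$ by Kaplansky's density theorem. Regard $R:=A\vt\bar A$ as a direct summand of $C^{**}$. The functionals $\mu(w\,\cdot)$ and $\mu(\cdot\,w)$ are normal on $R$, so they are supported on this summand. Thus, replacing $\omega_0$ by its restriction to the summand, which only decreases it on $C$, we may assume that $\omega_0\in R_*^+$ and that \eqref{rowcol} holds for all $z\in R$.

Put $\omega:=\omega_0(d\cdot d)$ and $\xi:=\xi_\omega$. Then $d\xi=\xi$. For $a\in A_+$ we have $d(a\otimes1)d\leq\sum_ke_kae_k\otimes1$, and hence $\omega(a\otimes1)\leq2\tau(a)$.

\smallskip
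\textit{Splitting.} Since $w$ normalizes $R$, we can define $\omega':=\omega(w\cdot w^*)\in R_*^+$, and $\xi_{\omega'}=w^*\xi w$. Let $q\in R$ be the support of the positive part of $\omega'-\omega$. Write
\[
dwd=wz_1+z_2w,\qquad z_1:=(w^*dw)qd\in R,\quad z_2:=dw(1-q)dw^*\in R.
\]
Then $z_1^*z_1\leq dqd$ and $z_2z_2^*\leq dw(1-q)w^*d$. Using \eqref{rowcol}, the equality $\omega'(1)=\omega(1)$, and (F3), in this order, we obtain
\begin{align*}
\tfrac12|\mu(dwd)|^2&\leq\omega(q)+\omega'(1-q)=\omega(1)-\tfrac12\|\omega'-\omega\|\\
&\leq\|\xi\|^2-\tfrac12\|w^*\xi w-\xi\|^2=\langle w\xi w^*,\xi\rangle.\qedhere
\end{align*}
\end{proof}

Combining the two lemmas gives a statement which covers both main theorems. A \textit{partition} of $p$ is a finite family of projections with sum $p$.

\begin{Pro}\label{main}
In the setting of Subsection \ref{setting}, assume that $\cM$ has the $W^*CBAP$. Let $A\subset p\cM p$ be an injective subalgebra containing partitions $(e_{n,k})_k$ of $p$, $n\in\mathbb N$, such that
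\begin{equation}\label{small}
\lim_n\max_k\|Ke_{n,k}\|=0\qquad(K\in\cK).
\end{equation}
Then $\cN_{p\cM p}(A)''$ is injective.
\end{Pro}
\begin{proof}
Put $Q:=p\cM p$ and $\tau:=\Tr|_Q$. It suffices to show that every subgroup $G\subset\cN_Q(A)$ generates an algebra with a non-zero injective direct summand. Indeed, for any non-zero central projection $r$ of $P:=\cN_Q(A)''$, the inclusion $Ar\subset r\cM r$ satisfies the same hypotheses and is normalized by $\cN_Q(A)r$. So every $Pr$ then has a non-zero injective direct summand, which means that $P$ is injective.

Let $\delta>0$ be as in Subsection \ref{facts} for $Q$. The pairs $i=(n,F)$, with $n\in\mathbb N$ and $F\subset G$ finite, form a directed set. Fix such a pair and write $e_k:=e_{n,k}$. Since $\sum_{k,l}\|e_kue_l\|_2^2=1$, there is a normal finite rank complete contraction $\Phi$ on $Q$ with
\[
\Big|\sum_{k,l}\tau\big(e_kue_l\,\Phi(e_kue_l)^*\big)\Big|\geq\delta/2\qquad(u\in F).
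\]
Let $\xi_i\in L^2(A)\otimes\overline{L^2(A)}\subset H\otimes\bar H$ be the vector given by Lemma \ref{key}. We check the hypotheses of Lemma \ref{criterion}. For $x\in\cM$,
\[
\|(x\otimes1)\xi_i\|^2=\langle(E_A(px^*xp)\otimes1)\xi_i,\xi_i\rangle\leq2\|xp\|_2^2,
\]
and $(J\otimes\bar J)\xi_i=\xi_i$ by positivity. This gives (a). Next, $d\xi_i=\xi_i$ implies
\[
\|(K\otimes1)\xi_i\|=\Big\|\sum_k(Ke_k\otimes\bar e_k)\xi_i\Big\|\leq\sqrt2\max_k\|Ke_k\|,
\]
which gives (b). Finally, $(U_u\otimes\bar U_u)\xi_i=(u\otimes\bar u)\xi_i(u\otimes\bar u)^*$, so (c) holds with $c=\delta^2/8$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{A}}

Assume $p\neq0$ and choose a faithful normal semifinite trace on $\cM:=M$ with $\Tr(p)=1$. A diffuse injective subalgebra $A\subset pMp$ contains, for each $n$, a partition of $p$ into $n$ projections of trace $1/n$. Any sequence of projections whose traces tend to $0$ converges strongly to $0$. Hence \eqref{small} holds for every compact operator $K$, and Proposition \ref{main} shows that $\cN_{pMp}(A)''$ is injective.\qed

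\subsection{\bf Proof of Theorem \ref{B}}

Let $N\subset M$ be diffuse with expectation $E_N$, and suppose that $B\subset N$ is a Cartan subalgebra with expectation $E_B$. We show that $N$ is injective. Put $\psi:=\phi\circ E_B\circ E_N$. By (C1), we have inclusions
\[
B\vt L_\psi\R\subset\widetilde N:=N\rtimes_{\sigma^\psi}\R\subset\cM:=M\rtimes_{\sigma^\phi}\R,
\]
where $L_\psi\R$ is the copy of $L\R$ associated with $\psi$. The algebra $\cM$ has the $\rm W^*CBAP$ by (C2). Let $p\in L_\psi\R$ be a non-zero projection of finite trace, and put $A:=B\vt pL_\psi\R$.

Being maximal abelian in the diffuse algebra $N$, the algebra $B$ is diffuse. So it contains partitions $(b_{n,k})_k$ of $1$ with $\phi(b_{n,k})=1/n$. Put $e_{n,k}:=b_{n,k}p\in A$. For $y\in M$, we have
\[
\|e_{L\R}JyJe_{n,k}\|\leq\|y\|\,\|e_{L\R}b_{n,k}\|=\|y\|\,\|E(b_{n,k})\|^{1/2}=\|y\|/\sqrt n,
\]
where $E$ and $e_{L\R}$ are associated with $\phi$. In view of \eqref{ideal}, condition \eqref{small} holds. By Proposition \ref{main}, the finite algebra $\cN_{p\cM p}(A)''$ is injective. It contains $p\widetilde Np$ by (C3), so $p\widetilde Np$ is injective as well. Letting $p$ increase to $1$, we see that $\widetilde N$ is injective, and hence so is $N$ by (C2).\qed

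\section{\bf Semisolidity of continuous cores}

\subsection{\bf Proof of Theorem \ref{C}}

Let $\cM$ be the core, $p\in\cM$ a projection normalized by $\Tr(p)=1$, and $N\subset p\cM p$ a subalgebra of type $\rm II_1$. Put $P:=N'\cap p\cM p$. Cutting by central projections of $P$ as before, we only need to find a non-zero injective direct summand of $P$. We apply Lemma \ref{criterion} to $G:=\cU(P)$.

For each $n$, choose matrix units $(v_{kl})_{k,l=1}^n$ in $N$ with $\sum_kv_{kk}=p$, and put $\xi_n:=\sum_{k,l}\hat v_{kl}\otimes\overline{\hat v_{kl}}$. Then
\[
\|(T\otimes1)\xi_n\|^2=\frac1n\sum_{k,l}\|T\hat v_{kl}\|^2\qquad(T\in\B(H)),
\]
which gives (a). Condition (c) holds with $c=1$, because $U_u$ fixes each $\hat v_{kl}$.

For (b), let $y\in M$, let $\chi$ be a character of the abelian $C^*$-algebra $L\R$, and put $f:=\chi\circ E$. The Cauchy--Schwarz inequality gives $|f(v_{kl}y^*)|^2\leq f(v_{kk})f(yv_{ll}y^*)$. Summing over $k,l$ and varying $\chi$, we get $\sum_{k,l}|E(v_{kl}y^*)|^2\leq\|y\|^2E(p)$. Therefore
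\[
\|(e_{L\R}JyJ\otimes1)\xi_n\|^2=\frac1n\sum_{k,l}\|E(v_{kl}y^*)\|_2^2\leq\frac{\|y\|^2}{n},
\]
and (b) follows from \eqref{ideal}.\qed

\end{document}
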